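\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\Act}{\mathrm{Act}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{Poisson brackets from $\R^n$-actions\\ and the cohomological equation}
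\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rieffel asked how one can determine whether a Poisson bracket comes from an action of $\R^n$, and when this property passes to quotients. We show that neither question can be answered by a Borel criterion. On every closed manifold $M$ of dimension at least six, the brackets coming from smooth actions form a complete analytic set. On $M\times S^1$ this remains true among the brackets whose lift to $M\times\R$ comes from an action. For the proof we attach a Poisson bracket to a vector field $V$ and a function $F$ and compute its exact obstruction in terms of the cohomological equation $Vu=F$. Smooth solvability of this equation is shown to be a complete analytic property in dimension at least three.
\end{abstract}

\tableofcontents

\section{Introduction}

The simplest Poisson brackets are those built from commuting vector fields. If $X_1,\ldots,X_n$ generate a smooth action of $\R^n$ on a manifold $M$ and $J$ is a constant real skew-symmetric matrix, then
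\begin{equation}\label{eq:ActionBracket}
    \{f,g\}=\sum_{j,k=1}^n J^{jk}\,(X_jf)(X_kg)
\end{equation}
satisfies the Jacobi identity. These brackets have a special place in deformation quantization, since Rieffel's oscillatory integral formula \cite{Rieffel93} quantizes all of them in the $C^*$-algebraic sense.

It is therefore natural to ask which brackets are of this form. The problem appears in Rieffel's list of questions on quantization \cite{Rieffel98}. His Question~4 asks how one determines whether a given Poisson bracket comes from an action of $\R^n$ for some $n$, and which cohomological obstructions there are to expressing it globally by commuting vector fields. His Question~5 starts from a bracket of the form \eqref{eq:ActionBracket} and a free and proper group action preserving it, and asks when the bracket on the quotient is again of this form.

Some special cases are understood. A symplectic bracket on a connected closed manifold can be of the form \eqref{eq:ActionBracket} only on a torus, since the action has to be transitive. On the two-sphere every action of $\R^n$ even has a fixed point, see \cite{Lima} and the result of Pugh reported in \cite{Rieffel98}. On the positive side, the brackets on Heisenberg manifolds arise as quotients and do come from actions of $\R^2$, see the discussion after Question~5 in \cite{Rieffel98}. Hawkins \cite{Hawkins} showed that certain compatibility conditions with a metric on a compact manifold force a Poisson structure to be locally built from commuting Killing fields. To our knowledge, no general criterion has been found.

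Our aim is to show that there is none, in a precise sense. For closed $M$ the Poisson structures form a Polish space in the $C^\infty$-topology. We call a criterion \emph{Borel} if the structures satisfying it form a Borel set. This covers everything that can be obtained from continuous quantities by countably many limits, comparisons and logical operations, for instance by sequences of derivative estimates and integral identities. The same notion is used in the anti-classification theorems of dynamics: for ergodic transformations by Foreman, Rudolph and Weiss \cite{FRW}, and for diffeomorphisms by Foreman and Gorodetski \cite{FG} and by Kunde \cite{Kunde}. As in \cite{FRW}, we argue by a reduction from ill-founded trees.

The main result of this paper is that on every closed manifold of dimension at least six, the brackets of the form \eqref{eq:ActionBracket} form a complete analytic set, and hence not a Borel set. No bound on $n$ is assumed. The difficulty is already present among brackets which pass all the obvious tests. Each of our examples comes from a smooth $\R^4$-action on each of two open sets covering $M$. Each is given globally by four commuting vector fields of class $C^r$, for any prescribed finite $r$, and each is a $C^\infty$-limit of brackets coming from smooth $\R^4$-actions. Question~5 has the same negative answer, already for quotients by $\Z$.

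The proof has two parts. First, we attach to a vector field $V$ and a function $F$ on an $m$-manifold a Poisson structure in dimension $m+3$. It comes from commuting vector fields if and only if $F=Vu+F_0$ with smooth $u$ and $VF_0=0$. This is a cohomological obstruction of the kind asked for in Question~4, and for this family it is the only one. To move the examples into an arbitrary manifold we use the invariant cut-off by which Lechner and Waldmann construct compactly supported $\R^n$-actions \cite[Lemma~5.7]{LW}.

Second, we show that smooth solvability of $Vu=F$ is a complete analytic property of the pair $(V,F)$ when $m\ge3$. This may be of separate interest. For transitive Anosov flows, by contrast, the periodic orbits decide solvability \cite{LMM}. Our equations always have $C^r$-solutions for all finite $r$. A similar gap between finite and infinite smoothness was found by Paw{\l}ucki \cite{Pawlucki} for the extension of functions from closed sets.

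Three limitations should be stated. We read Rieffel's questions as questions about \emph{smooth} vector fields, and the examples show that this matters. We do not exclude a reformulation by a condition which is itself not Borel, such as the vanishing of a class in a non-Hausdorff cohomology group. Finally, the complexity of the problem in dimensions two to five is left open.

Section~\ref{sec:Cohomological} treats the cohomological equation. We encode a tree in a first order equation on the cylinder and then remove its zeroth order term by adding a variable. In Section~\ref{sec:Brackets} we introduce the family of Poisson brackets, compute its obstruction, and localize it. These two sections are independent of each other. They are combined in Section~\ref{sec:Rieffel}, which contains the results on Rieffel's questions.

\section{The cohomological equation}
\label{sec:Cohomological}

Throughout the paper functions are real-valued, and functions and vector fields are smooth unless stated otherwise. We write $\|\cdot\|_r$ for the supremum of all partial derivatives of order at most $r$.

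\subsection{Trees and analytic sets}

We recall some standard facts from \cite{Kechris}. A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. Countable unions of analytic sets are analytic. An analytic set $A$ is \emph{complete analytic} if every analytic subset of $\N^\N$ is the preimage of $A$ under a continuous map. Such a set is not Borel, because $\N^\N$ has analytic subsets which are not Borel \cite[Theorem~14.2]{Kechris}.

A \emph{tree} is a non-empty set $T$ of finite sequences in $\N_0$ which is closed under taking initial segments. The trees form a compact metrizable space $\Tr$ under pointwise convergence of characteristic functions. A tree is \emph{ill-founded} if it contains all initial segments of some infinite sequence, and \emph{well-founded} otherwise. The set $\IF\subseteq\Tr$ of ill-founded trees is complete analytic \cite[Theorem~27.1]{Kechris}. Thus an analytic set is complete analytic as soon as $\IF$ is its preimage under a continuous map.

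We translate trees into labellings of binary words. The \emph{code} of a sequence $\sigma=(\sigma_1,\ldots,\sigma_l)$ of length $|\sigma|=l$ is the word $0^{\sigma_1}1\cdots0^{\sigma_l}1$. Let $T_0$ be the tree of strictly decreasing sequences. For $T\in\Tr$ and a finite binary word $w$ put
\begin{equation}
    h_T(w):=1+\max\bigl\{|\sigma| : \sigma\in T\cup T_0 \text{ and $w$ begins with the code of $\sigma$}\bigr\}.
\end{equation}
Only finitely many $\sigma$ have a code with which $w$ begins, so $T\mapsto h_T(w)$ is locally constant. For $\xi\in\{0,1\}^\N$ let $\xi|k$ be its initial segment of length $k$. The numbers $h_T(\xi|k)$ are non-decreasing in $k$. We denote their limit by $h_T(\xi)\in\N\cup\{\infty\}$.

\begin{lemma}\label{lemma:Labels}
Let $T\in\Tr$.
\begin{parts}
\item For every $r\in\N$ there is a $\xi$ with $h_T(\xi)>r$.
\item There is a $\xi$ with $h_T(\xi)=\infty$ if and only if $T$ is ill-founded.
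\end{parts}
\end{lemma}
\begin{proof}
The first part holds because $T_0$ contains sequences of every length. If $T$ contains all initial segments of $(\sigma_1,\sigma_2,\ldots)$, then $\xi=0^{\sigma_1}10^{\sigma_2}1\cdots$ has $h_T(\xi)=\infty$. Conversely, if $h_T(\xi)=\infty$, then $\xi$ is of this form, and $T\cup T_0$ contains arbitrarily long initial segments of $(\sigma_1,\sigma_2,\ldots)$. Only finitely many of them lie in $T_0$, so $T$ is ill-founded.
\end{proof}

\subsection{A first order equation on the cylinder}

Let $Z=(\R/\Z)\times\R$, with coordinates $(x,y)$, and fix $T\in\Tr$. We will construct an open set $\Omega\subseteq Z$ whose complement contains a branching system of narrow channels running down to the circle $y=0$. Our equation will say that $v=e^{1/y}u$ satisfies $dv=dx$ on $\Omega$. Since $v$ is periodic, $v-x$ has to drop across the channels. The widths are chosen so that $u$ can be smooth only if $T$ is ill-founded.

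For $k\in\N_0$ let $D_k=2^{-k}\Z/\Z$. The \emph{level} $\ell(\theta)$ of a dyadic point $\theta$ is the least $k$ with $\theta\in D_k$. To a word $w\in\{0,1\}^k$ belongs the dyadic interval $I_w=[\theta_w^-,\theta_w^+]\subseteq[0,1]$ of length $2^{-k}$, in such a way that $I_{w0}$ and $I_{w1}$ are the two halves of $I_w$. Let $x_w$ be its midpoint, and define the \emph{gap}
\begin{equation}\label{eq:Gap}
    G_w:=[x_w-\varepsilon_w,\,x_w+\varepsilon_w],
    \qquad
    \varepsilon_w:=2^{-k-3}\exp\Bigl(-\frac{2^k}{h_T(w)}\Bigr).
\end{equation}
Removing the gaps $G_w$, $w\in\{0,1\}^k$, from $\R/\Z$ leaves $2^k$ open arcs. Each contains exactly one point $\theta\in D_k$ and is denoted by $A_k(\theta)$. On each side of $\theta$ this arc extends by at least $3\cdot2^{-k-3}$ and by less than $2^{-k-1}$. In particular, $A_{k+1}(\theta)\subseteq A_k(\theta)$.

For a dyadic point $\theta$ and $k\ge\ell(\theta)$ put
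\begin{equation}
    R_k(\theta):=A_k(\theta)\times\bigl(2^{-k-1},\,\tfrac34\,2^{-\ell(\theta)}\bigr),
    \qquad
    \Omega_\theta:=\bigcup_{k\ge\ell(\theta)}R_k(\theta),
\end{equation}
and let $\Omega$ be the union of all $\Omega_\theta$. We regard $\Omega_\theta$ as a planar set by means of the chart $|x-\theta|<\frac12$. Finally, we partition $(0,1]$ into the intervals
\[
    B_k:=\bigl(2^{-k-1},\,\tfrac34\,2^{-k}\bigr),
    \qquad
    B_k':=\bigl[\tfrac34\,2^{-k},\,2^{-k}\bigr],
    \qquad k\in\N_0 .
\]

\begin{lemma}\label{lemma:Geometry}
\begin{parts}
\item For $y\in B_k$, the slice of $\Omega_\theta$ at height $y$ is $A_k(\theta)$ if $\ell(\theta)\le k$, and empty otherwise. For $y\in B_k'$ it is $A_k(\theta)$ if $\ell(\theta)<k$, and empty otherwise.
\item The sets $\Omega_\theta$ are open and pairwise disjoint, and $\Omega_\theta$ is star-shaped with respect to $p_\theta:=(\theta,\frac58\,2^{-\ell(\theta)})$.
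\end{parts}
\end{lemma}
\begin{proof}
Let $y\in B_k\cup B_k'$. Then $y>2^{-j-1}$ holds exactly for $j\ge k$. The condition $y<\frac34\,2^{-\ell(\theta)}$ means $\ell(\theta)\le k$ if $y\in B_k$, and $\ell(\theta)<k$ if $y\in B_k'$. As the arcs $A_j(\theta)$ decrease with $j$, the first part follows. It implies disjointness, since the arcs $A_k(\theta)$, $\theta\in D_k$, are disjoint. Finally, $\Omega_\theta$ is a union of open rectangles which all contain $p_\theta$.
\end{proof}

Fix a smooth function on $\R^2$ which is positive on the open unit square and zero elsewhere. Let $\rho_{k,\theta}$ be its transplant to $R_k(\theta)$ by an affine change of each coordinate. We define a vector field on $Z$ by
\begin{equation}\label{eq:Y}
    Y(p):=\sum_{k=0}^\infty 2^{-k^2}\sum_{\theta\in D_k}\rho_{k,\theta}(p)\,(p_\theta-p).
\end{equation}
Its components are written $Yx$ and $Yy$. Let $\eta(y)=e^{-1/y}$ for $y>0$ and $\eta(y)=0$ for $y\le0$, and put
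\begin{equation}
    \beta:=y^{-2}\,Yy,
    \qquad
    \gamma:=\eta\,Yx,
    \qquad
    Lu:=Yu-\beta u,
\end{equation}
where $\beta=0$ for $y\le0$. Since $Y\eta=\beta\eta$, we have
\begin{equation}\label{eq:Gauge}
    L(\eta v)=\eta\,Yv \qquad\text{on } \{y>0\}.
\end{equation}

\begin{lemma}\label{lemma:Field}
\begin{parts}
\item The vector field $Y$ and the functions $\beta,\gamma$ are smooth and supported in $\{0\le y\le1\}$. They depend continuously on $T$ in the $C^\infty$-topology.
\item They vanish outside $\Omega$. Every forward orbit of $Y$ starting in $\Omega_\theta$ stays in $\Omega_\theta$ and converges to the zero $p_\theta$.
\end{parts}
\end{lemma}
\begin{proof}
Both sides of $R_k(\theta)$ have length at least $2^{-k-2}$, and $y>2^{-k-1}$ on this rectangle. For fixed $k$ the rectangles are disjoint. Hence the $k$-th term of \eqref{eq:Y}, and its product with $y^{-2}$, have $C^r$-norm at most $C_r2^{-k^2}2^{k(r+2)}$, with $C_r$ independent of $T$. The series for $Y$ and $\beta$ therefore converge in every $C^r$-norm, uniformly in $T$. Each term depends on finitely many labels $h_T(w)$ and is thus locally constant in $T$. This proves the first part.

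All terms vanish outside $\Omega$. On $\Omega_\theta$ the field is $p_\theta-p$ times a positive continuous function. This function is bounded below on the compact segment from any point of $\Omega_\theta$ to $p_\theta$, which gives the second part.
\end{proof}

We now study the equation $Lu=\gamma$. Every infinite binary word yields a solution, whose regularity is governed by the labels along the word.

\begin{proposition}\label{prop:Existence}
Let $\xi\in\{0,1\}^\N$ with $h_T(\xi)>1$. Then $Lu=\gamma$ has a compactly supported solution which is of class $C^r$ for every integer $r<h_T(\xi)$.
\end{proposition}
\begin{proof}
Choose smooth functions $H$ and $\lambda$ on $\R$ such that $H=0$ on $(-\infty,-1]$, $H=1$ on $[1,\infty)$, $\lambda=1$ on $(-\infty,\frac34]$, and $\lambda=0$ on $[1,\infty)$. For $k\in\N_0$ and $w=\xi|k$ put
\[
    v_k(x):=x-H\Bigl(\frac{x-x_w}{\varepsilon_w}\Bigr)\quad(0\le x\le1),
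    \qquad
    \lambda_k(y):=\lambda(2^ky)-\lambda(2^{k+1}y).
\]
Then $v_k$ is a smooth function on $\R/\Z$ with $dv_k=dx$ outside $G_w$, and $\lambda_k$ is supported in $[\frac38\,2^{-k},2^{-k}]$. On $\{y>0\}$ consider the locally finite sum $v:=\sum_k\lambda_kv_k$.

We claim that $dv=dx$ on $\Omega$. For $y\in B_k$ we have $v=v_k$, and the slice of $\Omega$ avoids $G_{\xi|k}$ by Lemma~\ref{lemma:Geometry}. For $y\in B_0'$ the slice is empty. For $y\in B_k'$ with $k\ge1$ we have
\[
    v=\lambda_{k-1}v_{k-1}+\lambda_kv_k,
    \qquad \lambda_{k-1}+\lambda_k=1,
\]
and the slice consists of the arcs $A_k(\theta)$ with $\theta\in D_{k-1}$. On such an arc $dv_{k-1}=dv_k=dx$. Moreover $v_{k-1}(\theta)=v_k(\theta)$, because both gaps lie in the interior of $I_{\xi|(k-1)}$ while $\theta$ does not. So $v_{k-1}=v_k$ on the arc, and the claim follows.

On the support of $\lambda_k$, the derivatives of $\eta$ of order at most $r$ are bounded by $C_r2^{2kr}\exp(-2^k)$. Together with \eqref{eq:Gap} this gives
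\[
    \|\eta\lambda_kv_k\|_r\le C_r'\,2^{4kr}\exp\Bigl(-2^k\Bigl(1-\frac{r}{h_T(\xi|k)}\Bigr)\Bigr).
\]
If $r<h_T(\xi)$, then $h_T(\xi|k)\ge r+1$ for large $k$, and these bounds are summable. Thus $u:=\sum_k\eta\lambda_kv_k$ is a compactly supported $C^r$-function on $Z$. On $\Omega$ we have $Lu=\eta Yv=\eta Yx=\gamma$ by \eqref{eq:Gauge}. Outside $\Omega$ both sides vanish.
\end{proof}

For the converse we assume slightly less than $Lu=\gamma$. This weaker form is the one that will arise in Section~\ref{sec:Brackets}.

\begin{proposition}\label{prop:Necessity}
If a smooth function $u$ on $Z$ satisfies $L(Lu-\gamma)=0$, then $h_T(\xi)=\infty$ for some $\xi$.
\end{proposition}
\begin{proof}
Put $v=u/\eta$ on $\{y>0\}$. By \eqref{eq:Gauge} we have $Y(Yv-Yx)=0$. So $Yv-Yx$ is constant along orbits, and it vanishes at the points $p_\theta$. By Lemma~\ref{lemma:Field} it vanishes on $\Omega$.

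Lift everything to $\R^2$. For a dyadic number $\theta\in[0,1]$, consider the lift of $\Omega_\theta$ around the line $x=\theta$. There $v-x$ is constant along orbits, and hence equal to a constant $c(\theta)$, again by Lemma~\ref{lemma:Field}. Since $v$ is periodic, $c(1)=c(0)-1$. The differences $\delta(w):=c(\theta_w^+)-c(\theta_w^-)$ thus satisfy
\[
    \delta(\emptyset)=-1,\qquad \delta(w)=\delta(w0)+\delta(w1).
\]
Choosing at each step a summand of largest modulus, we find $\xi$ with $|\delta(\xi|k)|\ge2^{-k}$ for all $k$.

Let $w=\xi|k$ and $y_k=\frac58\,2^{-k}\in B_k$. By Lemma~\ref{lemma:Geometry}, the smooth function
\[
    \varphi(x):=u(x,y_k)-\eta(y_k)\bigl(x+c(\theta_w^-)\bigr)
\]
vanishes on $[\theta_w^-,x_w-\varepsilon_w]$ and equals $\eta(y_k)\delta(w)$ on $[x_w+\varepsilon_w,\theta_w^+]$. For $r\ge2$ its $r$-th derivative is bounded by $C_r:=\sup_{0\le y\le1}|\partial_x^ru|$, independently of $k$. Taylor's formula at $x_w-\varepsilon_w$ gives
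\[
    2^{-k}\exp\bigl(-\tfrac85\,2^k\bigr)
    \le\eta(y_k)|\delta(w)|
    \le C_r(2\varepsilon_w)^r
    \le C_r\exp\Bigl(-\frac{r\,2^k}{h_T(w)}\Bigr).
\]
If $h_T(\xi)$ were finite, we could take $r=2h_T(\xi)$. The right-hand side would then be at most $C_r\exp(-2\cdot2^k)$, which is a contradiction for large $k$.
\end{proof}

\subsection{Removing the zeroth order term}

The operator $L$ describes the action of a vector field on functions which are linear in one additional variable. This leads to the main result of the section.

\begin{theorem}\label{theorem:Cohomological}
Let $m\ge3$. There are a compact set $K\subseteq\R^m$ and vector fields $V_T$ and functions $F_T$ supported in $K$, depending continuously on $T\in\Tr$ in the $C^\infty$-topology, such that the following are equivalent:
\begin{parts}
\item The tree $T$ is ill-founded.
\item The equation $V_Tu=F_T$ has a smooth solution.
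\item The equation $V_T(V_Tu-F_T)=0$ has a smooth solution.
\end{parts}
For every $T$ and every $r\in\N$, the equation $V_Tu=F_T$ has a solution of class $C^r$.
\end{theorem}
\begin{proof}
Identify $Z$ with an open annulus in $\R^2$, so that $Z\times\R\times\R^{m-3}$ is an open subset of $\R^m$ with coordinates $(x,y,z,z')$. Let $\kappa(z,z')$ be compactly supported and equal to $1$ near the origin. Put
\[
    V_T:=\kappa\,(Y-\beta z\,\partial_z),\qquad F_T:=\kappa\,z\,\gamma,
\]
extended by zero. The statements on supports and continuity follow from Lemma~\ref{lemma:Field}.

For a compactly supported function $u$ on $Z$ we have $V_T(zu)=\kappa z\,Lu$. Hence Lemma~\ref{lemma:Labels} and Proposition~\ref{prop:Existence} give the last assertion, and show that \textit{i.)} implies \textit{ii.)}. Clearly \textit{ii.)} implies \textit{iii.)}.

For a smooth function $\varphi$ on $\R^m$, let $\varphi^\flat$ be the restriction of $\partial_z\varphi$ to $Z\times\{0\}$. Then $(V_T\varphi)^\flat=L\varphi^\flat$ and $F_T^\flat=\gamma$. A solution $u$ as in \textit{iii.)} therefore satisfies $L(Lu^\flat-\gamma)=0$. By Proposition~\ref{prop:Necessity} and Lemma~\ref{lemma:Labels}, the tree $T$ is ill-founded.
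\end{proof}

Both equations are vacuous outside $K$. A solution on a neighbourhood of $K$ thus gives a global one after multiplication with a cut-off function.

\begin{corollary}\label{cor:Cohomological}
Let $P$ be a closed manifold of dimension at least three. The pairs $(V,F)$ for which $Vu=F$ has a solution $u\in C^\infty(P)$ form a complete analytic subset of $\Gamma^\infty(TP)\times C^\infty(P)$.
\end{corollary}
\begin{proof}
The set is the image of the continuous map $(V,u)\mapsto(V,Vu)$, so it is analytic. Place $(V_T,F_T)$ in a chart and extend by zero. This gives a continuous map on $\Tr$ under which the preimage of the set is $\IF$.
\end{proof}

\section{A family of Poisson brackets and its obstruction}
\label{sec:Brackets}

We write brackets as bivector fields, $\{f,g\}=\pi(df,dg)$, with the convention
\[
    (X\wedge X')(df,dg)=(Xf)(X'g)-(X'f)(Xg).
\]

\begin{definition}\label{def:Action}
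A commuting presentation of a bivector field $\pi$ consists of commuting vector fields $X_1,\ldots,X_n$ and a constant real skew-symmetric matrix $J$ such that \eqref{eq:ActionBracket} holds. If there is such a presentation by complete smooth vector fields, we say that $\pi$ comes from an $\R^n$-action.
\end{definition}

The $X_j$ need not be linearly independent, nor tangent to the symplectic leaves. A bivector field which locally has smooth commuting presentations is Poisson. On a closed manifold completeness is automatic.

\subsection{Construction of the brackets}

We fix the following data once and for all. On the line with coordinate $s$, let $W$ be a compactly supported vector field which equals $s(1-s)\partial_s$ near $[0,1]$. Let $\psi(s)$ be a function with $\psi=0$ for $s\le\frac13$ and $\psi=1$ for $s\ge\frac23$. For $i=1,2$, let $E_i$ be a compactly supported vector field on the line with coordinate $z_i$ which equals $z_i\partial_{z_i}$ near $0$.

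Now let $P$ be any manifold with a vector field $V$ and a function $F$. On $P\times\R^3$, with coordinates $(s,z_1,z_2)$ in the second factor, we define
\begin{equation}\label{eq:Pi}
    \pi_{V,F}:=E_1\wedge V+E_2\wedge W+\psi F\,E_1\wedge E_2 .
\end{equation}
The four fields $V,W,E_1,E_2$ commute, as they act on different factors.

\begin{lemma}\label{lemma:Frames}
Let $\alpha_1,\alpha_2,\alpha_1',\alpha_2'$ be $C^1$-functions on an open set $O\subseteq P\times\R$ such that
\begin{equation}\label{eq:Closed}
    W\alpha_1=V\alpha_2,\qquad W\alpha_1'=V\alpha_2',\qquad \alpha_1-\alpha_2'=\psi F .
\end{equation}
Then the vector fields
\begin{equation}\label{eq:Frames}
\begin{aligned}
    X_1&=E_1, &\qquad X_2&=V+\alpha_1E_2+\alpha_1'E_1,\\
    X_3&=E_2, &\qquad X_4&=W+\alpha_2E_2+\alpha_2'E_1
\end{aligned}
\end{equation}
on $O\times\R^2$ commute, and $\pi_{V,F}=X_1\wedge X_2+X_3\wedge X_4$ there.
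\end{lemma}
\begin{proof}
The coefficients do not depend on $z_1,z_2$. So the only commutator to check is
\[
    [X_2,X_4]=(V\alpha_2-W\alpha_1)E_2+(V\alpha_2'-W\alpha_1')E_1=0 .
\]
Moreover, $X_1\wedge X_2+X_3\wedge X_4=E_1\wedge V+E_2\wedge W+(\alpha_1-\alpha_2')E_1\wedge E_2$.
\end{proof}

\begin{proposition}\label{prop:Presentations}
The bivector field $\pi_{V,F}$ has commuting presentations of the form \eqref{eq:Frames} in the following situations.
\begin{parts}
\item There is always a smooth one on each of the sets $\{s<1\}$ and $\{s>0\}$. In particular, $\pi_{V,F}$ is Poisson.
\item If $V(Vu-F)=0$ has a smooth solution, there is a global smooth one.
\item If $Vu=F$ has a $C^r$-solution, $r\ge1$, there is a global one of class $C^r$.
\end{parts}
\end{proposition}
\begin{proof}
For the first part let $c=0$ on $\{s<1\}$ and $c=1$ on $\{s>0\}$. On the respective half-line there is a smooth function $\omega(s)$ with $W\omega=\psi-c$. Indeed, take $\omega=0$ for $s\le\frac13$, respectively for $s\ge\frac23$, and integrate $\omega'=(\psi-c)/(s(1-s))$ on $(0,1)$. Then \eqref{eq:Closed} is solved by
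\[
    \alpha_1=cF,\qquad \alpha_2=0,\qquad \alpha_1'=-\omega\,VF,\qquad \alpha_2'=-(\psi-c)F .
\]
For the other two parts write $F=Vu+F_0$, so that $VF_0=0$, and take
\[
    \alpha_1=\psi\,Vu,\qquad \alpha_2=(W\psi)\,u,\qquad \alpha_1'=0,\qquad \alpha_2'=-\psi F_0 .
\]
In the third part $F_0=0$, the function $\alpha_1=\psi F$ is smooth, and $\alpha_2$ is of class $C^r$.
\end{proof}

\subsection{The obstruction}

We now prove the converse of Proposition~\ref{prop:Presentations}, \textit{ii.)}. The number of vector fields in a presentation is arbitrary, and the dimension of their span may jump. We therefore avoid choosing a frame among them and recover $u$ by an explicit integral.

Assume that $\pi_{V,F}$ has a smooth commuting presentation $X_1,\ldots,X_n,J$ on a neighbourhood of $P\times[0,1]\times\{(0,0)\}$. Write $V_1=V$ and $V_2=W$. For $i,\mu,\nu\in\{1,2\}$ we define smooth functions on a neighbourhood of $P\times[0,1]$ in $P\times\R$ by
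\begin{equation}\label{eq:abS}
    a_{ij}:=\partial_{z_i}(X_jz_i)\big|_{z_1=z_2=0},
    \qquad
    b_i^k:=\sum_jJ^{jk}a_{ij},
    \qquad
    S_i(\mu,\nu):=\sum_kb_\nu^k\,V_\mu a_{ik}.
\end{equation}
Let $P_0\subseteq P$ be the open set on which $V\neq0$.

\begin{lemma}\label{lemma:Hessian}
The following statements hold on $P_0\times(0,1)$.
\begin{parts}
\item $S_i(\mu,\nu)$ is symmetric in $\mu,\nu$, and $V_\lambda S_i(\mu,\nu)$ is symmetric in $\lambda,\mu,\nu\in\{1,2\}$.
\item $\psi\,VF=S_2(1,1)-S_1(2,1)$.
\end{parts}
\end{lemma}
\begin{proof}
We work near a point of $P_0\times(0,1)\times\{(0,0)\}$. There $V$ and $W$ do not vanish, and
\[
    \pi_{V,F}\wedge\pi_{V,F}=2z_1z_2\;\partial_{z_1}\wedge V\wedge\partial_{z_2}\wedge W .
\]
The zero set of this tensor is $\{z_1z_2=0\}$. The local flow of $X_j$ preserves all $X_k$, hence $\pi_{V,F}$, hence this zero set. So $X_j$ is tangent to each hypersurface $\{z_i=0\}$ away from their intersection, and by continuity everywhere. It follows that $X_jz_i$ is divisible by $z_i$. Thus $X_j\log|z_i|$ extends smoothly across the hypersurfaces, and its value at $z_1=z_2=0$ is $a_{ij}$.

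In particular, the $X_j$ are tangent to $\{z_1=z_2=0\}$ and restrict to commuting vector fields $U_j$ on $P_0\times(0,1)$. From $[X_j,X_k]\log|z_i|=0$ we obtain
\begin{equation}\label{eq:Cocycle}
    U_ja_{ik}=U_ka_{ij}.
\end{equation}
For functions $\varphi,\varphi'$ which do not depend on $z_1,z_2$, formula \eqref{eq:Pi} gives
\[
    \{\varphi,\varphi'\}=0,\qquad
    \{\log|z_\mu|,\varphi\}=V_\mu\varphi,\qquad
    \{\log|z_1|,\log|z_2|\}=\psi F .
\]
We express the left-hand sides by \eqref{eq:ActionBracket} and let $z_1,z_2\to0$. The result is
\begin{equation}\label{eq:Three}
    \sum_{j,k}J^{jk}(U_j\varphi)\,U_k=0,
    \qquad
    V_\mu=\sum_kb_\mu^k\,U_k,
    \qquad
    \psi F=\sum_{j,k}J^{jk}a_{1j}a_{2k}.
\end{equation}
Using \eqref{eq:Cocycle}, and then the first identity in \eqref{eq:Three} with $\varphi=a_{\mu l}$, we get
\begin{equation}\label{eq:Parallel}
    \sum_k(U_lb_\mu^k)\,U_k=\sum_{j,k}J^{jk}(U_ja_{\mu l})\,U_k=0 .
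\end{equation}

By the second identity in \eqref{eq:Three},
\[
    S_i(\mu,\nu)=\sum_{j,k}b_\mu^jb_\nu^k\,U_ja_{ik},
\]
which is symmetric by \eqref{eq:Cocycle}. Now apply $V_\lambda=\sum_lb_\lambda^lU_l$. The terms in which the derivative falls on $b_\mu^j$ sum to zero by \eqref{eq:Parallel}. So do those in which it falls on $b_\nu^k$, once $U_ja_{ik}$ is replaced by $U_ka_{ij}$. Hence
\[
    V_\lambda S_i(\mu,\nu)=\sum_{j,k,l}b_\lambda^lb_\mu^jb_\nu^k\,U_lU_ja_{ik}.
\]
The last factor is symmetric in $l,j,k$, because the $U_j$ commute and satisfy \eqref{eq:Cocycle}. This proves the first part.

For the second part apply $V$ to the third identity in \eqref{eq:Three}. Since $J$ is skew-symmetric,
\[
    \psi\,VF=\sum_kb_1^k\,Va_{2k}-\sum_jb_2^j\,Va_{1j}=S_2(1,1)-S_1(1,2),
\]
and $S_1(1,2)=S_1(2,1)$ by the first part.
\end{proof}

\begin{proposition}\label{prop:Obstruction}
If $\pi_{V,F}$ has a smooth commuting presentation on a neighbourhood of $P\times[0,1]\times\{(0,0)\}$, with any number of vector fields, then $V(Vu-F)=0$ for some $u\in C^\infty(P)$.
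\end{proposition}
\begin{proof}
By \eqref{eq:abS}, each $S_i(2,\nu)$ is the product of $s(1-s)$ and a smooth function on all of $P\times[0,1]$. We write
\[
    S_2(1,1)=A,\qquad S_2(2,1)=s(1-s)B,\qquad S_2(2,2)=s(1-s)C .
\]
Let $\tau(s)=\log\frac{s}{1-s}$. This function is integrable on $(0,1)$, so
\begin{equation}
    u:=-\int_0^1\tau(s)\,C(\,\cdot\,,s)\,ds
\end{equation}
is smooth on all of $P$.

Lemma~\ref{lemma:Hessian}, \textit{i.)}, gives $WS_2(1,1)=VS_2(2,1)$ and $WS_2(2,1)=VS_2(2,2)$. Dividing by $s(1-s)$, we find
\[
    \partial_sA=VB,\qquad \partial_s\bigl(s(1-s)B\bigr)=VC
    \qquad\text{on } P_0\times(0,1).
\]
The identity in Lemma~\ref{lemma:Hessian}, \textit{ii.)}, extends by continuity to $s=0$ and $s=1$, where $S_1(2,1)$ vanishes. As $\psi(0)=0$ and $\psi(1)=1$, we obtain on $P_0$
\[
    VF=A(\,\cdot\,,1)-A(\,\cdot\,,0)=V\int_0^1B\,ds .
\]
Next, $\tau'=1/(s(1-s))$, and $s(1-s)\tau(s)$ tends to zero at both end points. Integration by parts therefore gives, again on $P_0$,
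\[
    \int_0^1B\,ds=-\int_0^1\tau\;\partial_s\bigl(s(1-s)B\bigr)\,ds=-\int_0^1\tau\;VC\,ds=Vu .
\]
Thus $V(Vu-F)=0$ on $P_0$. At the remaining points of $P$ the equation holds because $V$ vanishes there.
\end{proof}

\subsection{Compactly supported brackets}

To place these brackets in an arbitrary manifold we multiply the vector fields by a common invariant cut-off function. This is the infinitesimal form of the construction in \cite[Lemma~5.7]{LW}.

Let $M$ be a closed manifold of dimension $m+3$, and identify a chart of $M$ with $\R^m\times\R^3$. Fix a compact set $K\subseteq\R^m$, and put
\[
    \chi(p,s,z_1,z_2):=\chi_0(p)\,\chi_1(s)\,\chi_2(z_1)\,\chi_3(z_2).
\]
Here the four factors are compactly supported and equal to $1$ on neighbourhoods of $K$, $\supp W$, $\supp E_1$ and $\supp E_2$, respectively. If $V$ is supported in $K$, then $V,W,E_1,E_2$ all annihilate $\chi$, and so do the fields \eqref{eq:Frames}. Hence
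\begin{equation}\label{eq:Cutoff}
    [\chi X_j,\chi X_k]=\chi^2[X_j,X_k]=0 ,
\end{equation}
and the fields $\chi X_j$ form a commuting presentation of $\chi^2\pi_{V,F}$. We denote by $\pi^M_{V,F}$ the extension of $\chi^2\pi_{V,F}$ by zero to $M$.

\begin{theorem}\label{theorem:Criterion}
Let $V$ and $F$ be supported in $K$.
\begin{parts}
\item $\pi^M_{V,F}$ is a Poisson structure. There are two open sets covering $M$, independent of $V$ and $F$, on each of which it comes from an $\R^4$-action.
\item It comes from an $\R^n$-action on $M$ for some $n$ if and only if $V(Vu-F)=0$ has a smooth solution on $\R^m$. In this case one can take $n=4$.
\item If $Vu=F$ has a $C^r$-solution, $r\ge1$, then $\pi^M_{V,F}$ has a commuting presentation by four vector fields of class $C^r$ on $M$.
\end{parts}
\end{theorem}
\begin{proof}
The open sets
\[
    M_0:=M\setminus\bigl(\supp\chi\cap\{s\ge1\}\bigr),
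    \qquad
    M_1:=M\setminus\bigl(\supp\chi\cap\{s\le0\}\bigr)
\]
cover $M$. By Proposition~\ref{prop:Presentations}, \textit{i.)}, and \eqref{eq:Cutoff}, each carries a smooth commuting presentation $\chi X_j$, extended by zero. Along a non-constant integral curve of $\chi X_j$, the function $\chi$ is a non-zero constant. Moreover, $|\dot s|$ is bounded by a constant multiple of $|s(1-s)|$. In bounded time the curve therefore stays in a compact subset of $M_0$, respectively $M_1$. So the fields are complete, which proves the first part.

The third part and the sufficiency in the second part follow from Proposition~\ref{prop:Presentations} and \eqref{eq:Cutoff}. For the necessity, let $P$ be an open neighbourhood of $K$ on which $\chi_0=1$. Near $P\times[0,1]\times\{(0,0)\}$ we have $\pi^M_{V,F}=\pi_{V,F}$. Proposition~\ref{prop:Obstruction} gives a solution on $P$. Multiplying it by a compactly supported function on $P$ which equals $1$ near $K$, we obtain a solution on $\R^m$.
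\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{theorem:Criterion} is the class of $F$ in
\[
    C^\infty(\R^m)\big/(\im V+\ker V).
\]
It can be non-zero already for $m=1$. Suppose that an orbit of $V$ connects two zeros $p_-$ and $p_+$. Every element of $\im V+\ker V$ takes the same value at these points. So any $F$ with $F(p_-)\neq F(p_+)$ gives a bracket which comes from no $\R^n$-action, and such brackets exist on every closed manifold of dimension at least four. This particular obstruction is detected by a continuous functional. In the examples of the next section, no continuous quantity detects it.
\end{remark}

\section{Application to Rieffel's questions}
\label{sec:Rieffel}

For a closed manifold $M$ let $\Poiss(M)$ be the set of smooth Poisson structures. It is a closed subset of the separable Fr\'echet space $\Gamma^\infty(\Lambda^2TM)$ and hence Polish. Let $\Act_n(M)$ consist of the structures which come from an $\R^n$-action. These sets increase with $n$, and we denote their union by $\Act(M)$.

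The tuples $(X_1,\ldots,X_n,J)$ with commuting $X_j$ form a closed subset of a separable Fr\'echet space, and $\Act_n(M)$ is a continuous image of this subset. Thus all $\Act_n(M)$ and $\Act(M)$ are analytic.

\subsection{Recognition of brackets coming from actions}

We begin with Question~4 of \cite{Rieffel98}.

\begin{theorem}\label{theorem:Main}
Let $M$ be a closed manifold of dimension at least six. There is a continuous map $\Tr\to\Poiss(M)$, $T\mapsto\pi_T$, with the following properties.
\begin{parts}
\item If $T$ is ill-founded, then $\pi_T$ comes from an $\R^4$-action. If $T$ is well-founded, then $\pi_T$ does not come from an $\R^n$-action for any $n$.
\item There are two open sets covering $M$ on each of which every $\pi_T$ comes from an $\R^4$-action.
\item For every $T$ and every $r\in\N$, the structure $\pi_T$ has a commuting presentation by four vector fields of class $C^r$ on $M$.
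\item Every $\pi_T$ lies in the closure of $\Act_4(M)$.
\end{parts}
In particular, $\Act(M)$ and all $\Act_n(M)$ with $n\ge4$ are complete analytic, and none of them is a Borel set.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theorem:Cohomological} with $m=\dim M-3$ and put $\pi_T:=\pi^M_{V_T,F_T}$. By \eqref{eq:Pi} this depends continuously on $T$. The first three parts follow from Theorems~\ref{theorem:Cohomological} and~\ref{theorem:Criterion}.

For the fourth part, add to $T$ all finite constant sequences $(N,\ldots,N)$. The resulting trees are ill-founded and converge to $T$ as $N\to\infty$. So the claim follows from continuity and the first part.

Finally, by the first part, the preimage of each of the analytic sets $\Act(M)$ and $\Act_n(M)$, $n\ge4$, is $\IF$.
\end{proof}

It follows that every Borel necessary condition fails to be sufficient, and conversely, even among brackets with the properties \textit{ii.)}--\textit{iv.)}.

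\begin{corollary}\label{cor:NoCriterion}
Let $M$ be as above and let $\mathcal B\subseteq\Poiss(M)$ be a Borel set.
\begin{parts}
\item If $\Act_4(M)\subseteq\mathcal B$, then $\mathcal B$ contains some $\pi_T$ which comes from no $\R^n$-action.
\item If $\mathcal B\subseteq\Act(M)$, then $\mathcal B$ omits some $\pi_T$ which comes from an $\R^4$-action.
\end{parts}
\end{corollary}
\begin{proof}
The set $\{T:\pi_T\in\mathcal B\}$ is Borel and therefore different from $\IF$. It contains $\IF$ in the first case and is contained in $\IF$ in the second.
\end{proof}

\subsection{Passage to quotients}

We turn to Question~5 of \cite{Rieffel98}. The group $\Z$ acts freely and properly on $M\times\R$ by translations, with quotient $M\times S^1$. The invariant Poisson structures on $M\times\R$ are the lifts of the Poisson structures on $M\times S^1$.

\begin{theorem}\label{theorem:Quotients}
Let $M$ be a closed manifold of dimension at least six. There is a continuous map $\Tr\to\Poiss(M\times S^1)$, $T\mapsto\hat\pi_T$, with the following properties.
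\begin{parts}
\item For every $T$, the lift of $\hat\pi_T$ to $M\times\R$ comes from an $\R^4$-action.
\item The structure $\hat\pi_T$ comes from an $\R^n$-action for some $n$ if and only if $T$ is ill-founded.
\end{parts}
Consequently, no Borel criterion decides, for the $\Z$-invariant brackets on $M\times\R$ which come from an $\R^4$-action, whether the quotient bracket comes from an action.
\end{theorem}
\begin{proof}
We keep $m$, $K$, $V_T$, $F_T$ and $\chi$ as above. Let $t$ be the coordinate on $S^1=\R/\Z$, and consider the vector field $\hat V:=V_T+\partial_t$ on $\R^m\times S^1$. We regard $F_T$ and $\chi$ as functions independent of $t$. Then $\hat V\chi=0$, so \eqref{eq:Cutoff} remains valid for $\hat V$. Let $\hat\pi_T$ be the extension of $\chi^2\pi_{\hat V,F_T}$ by zero to $M\times S^1$. It is Poisson by Proposition~\ref{prop:Presentations}, \textit{i.)}, and it depends continuously on $T$.

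Let $\Phi$ be the flow of $V_T$. On $\R^m\times\R$ the smooth function
\[
    \hat u(p,t):=\int_{-t}^0F_T\bigl(\Phi_{t'}(p)\bigr)\,dt'
\]
satisfies $V_T\hat u=F_T-F_T\circ\Phi_{-t}$ and $\partial_t\hat u=F_T\circ\Phi_{-t}$. Hence $\hat V\hat u=F_T$. By Proposition~\ref{prop:Presentations}, \textit{ii.)}, and \eqref{eq:Cutoff}, the lift of $\hat\pi_T$ has a commuting presentation by four smooth vector fields on $M\times\R$. They are complete, since $M$ is compact and their $t$-components are bounded. This proves the first part.

If $T$ is ill-founded, a smooth solution of $V_Tu=F_T$ also solves $\hat Vu=F_T$ on $\R^m\times S^1$. The same argument then gives an $\R^4$-action on $M\times S^1$.

Conversely, suppose that $\hat\pi_T$ comes from an $\R^n$-action. Let $P$ be an open neighbourhood of $K$ on which $\chi_0=1$. Proposition~\ref{prop:Obstruction}, applied to the manifold $P\times S^1$, yields a smooth function $u$ there with $\hat V^2u=\hat VF_T$, that is,
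\[
    V_T^2u+\partial_t\bigl(2V_Tu+\partial_tu\bigr)=V_TF_T .
\]
Its mean $\bar u$ over $S^1$ satisfies $V_T(V_T\bar u-F_T)=0$ on $P$. After a cut-off, Theorem~\ref{theorem:Cohomological} shows that $T$ is ill-founded. This proves the second part.

A Borel criterion as in the last assertion would have the preimage $\IF$ under $T\mapsto\hat\pi_T$. This is impossible, since $\IF$ is not Borel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FG}
M.~Foreman and A.~Gorodetski.
\newblock Anti-classification results for smooth dynamical systems. Preliminary report.
\newblock arXiv:2206.09322, 2022.

\bibitem{FRW}
M.~Foreman, D.~J. Rudolph, and B.~Weiss.
\newblock The conjugacy problem in ergodic theory.
\newblock {\em Ann. of Math.}, 173:1529--1586, 2011.

\bibitem{Hawkins}
E.~Hawkins.
\newblock The structure of noncommutative deformations.
\newblock {\em J. Differential Geom.}, 77:385--424, 2007.

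\bibitem{Kechris}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem{Kunde}
P.~Kunde.
\newblock There is no complete numerical invariant for smooth conjugacy of circle diffeomorphisms.
\newblock arXiv:2209.02137, 2022.

\bibitem{LW}
G.~Lechner and S.~Waldmann.
\newblock Strict deformation quantization of locally convex algebras and modules.
\newblock arXiv:1109.5950, 2011.

\bibitem{Lima}
E.~L. Lima.
\newblock Commuting vector fields on $S^2$.
\newblock {\em Proc. Amer. Math. Soc.}, 15:138--141, 1964.

\bibitem{LMM}
R.~de~la Llave, J.~M. Marco, and R.~Moriy\'on.
\newblock Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation.
\newblock {\em Ann. of Math.}, 123:537--611, 1986.

\bibitem{Pawlucki}
W.~Paw{\l}ucki.
\newblock Examples of functions $C^k$-extendable for each $k$ finite, but not $C^\infty$-extendable.
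\newblock {\em Banach Center Publ.}, 44:183--187, 1998.

\bibitem{Rieffel93}
M.~A. Rieffel.
\newblock Deformation quantization for actions of $\R^d$.
\newblock {\em Mem. Amer. Math. Soc.}, 106(506), 1993.

\bibitem{Rieffel98}
M.~A. Rieffel.
\newblock Questions on quantization.
\newblock {\em Contemp. Math.}, 228:315--326, 1998.
\newblock arXiv:quant-ph/9712009.

\end{thebibliography}

\end{document}
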